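\documentclass[prd,twocolumn]{revtex4}
\usepackage{bm,amsmath,amssymb}

\begin{document}

\title{The CBE Hardware Accelerator for Numerical Relativity: An Optimal Approach to Memory Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Accelerators such as the Cell Broadband Engine compute out of a small local memory, and the data that a finite-difference code moves through that memory can limit its speed. In this article we determine the least possible traffic, including the leading constant, for a time-domain Kerr black hole perturbation evolver and for a family of related stencils. Let the stencil span $R$ radial intervals, let the grid have $M$ angular points, and let the local memory hold $S$ grid values. We prove that the minimum number of loads per update is $(1+O(RM^2/S))\,RM/S$, even if values may be recomputed. For the two-point stencil on a line it is exactly $1/(S-2)$. For wide grids without recomputation we determine the constant to within a factor $\sqrt{9/7}$. In a representative eight-core configuration, a pipelined version of the evolver comes within $6.4\%$ of the least asymptotic load count of any schedule. All results are proved in the red-blue pebble model; no timings are reported.
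\end{abstract}

\maketitle

\section{Introduction}

Long simulations in science and engineering now run largely on accelerators. These devices pair fast arithmetic with a small local memory, so their performance depends on the order in which a code visits its data.

Khanna~\cite{khanna} accelerated a Teukolsky equation solver on the Cell Broadband Engine (CBE) by leaving data movement to a software cache. The measured speed-up of $3.885$ is $97\%$ of the Amdahl limit for the part of the code that was parallelized. That limit belongs to one implementation. Later Teukolsky codes have moved to OpenCL and to GPUs~\cite{opencl,weno}, and temporal blocking has greatly reduced the traffic of stencil codes~\cite{skew,pipe,hex,mwd}. It is therefore natural to ask for a limit that holds for every implementation of the scheme.

Hong and Kung~\cite{hk} introduced the standard model for this question and found the order of magnitude for stencil-like computations. Later work has pursued the constant. Ranjan, Savage and Zubair~\cite{rsz1,rsz2} gave upper and lower bounds for pyramid graphs, and Refs.~\cite{elango,iolb} gave lower bounds for Jacobi stencils. To our knowledge, all of these leave a constant-factor gap. Hupp and Jacob~\cite{hupp} obtained matching constants for a single sweep, where there is no reuse across time steps. The largest constants reported for iterated stencils are those of Kwasniewski {\it et al.}~\cite{soap}. They rest on a reduction to rectangular subcomputations, which does not give valid bounds on loads (Sec.~\ref{sec:compare}).

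In this article we close the gap for narrow grids, which include one-dimensional problems and the usual Teukolsky grids. We show that time skewing attains the optimal leading constant for loads, even against schedules that recompute. Earlier lower bounds cut an execution into segments and estimate the work in each. We instead trace two random paths back from every grid value, and charge the value to the later of the two loads at which the paths end. Examining memory at a critical load is in the spirit of Cook's pebbling argument~\cite{cook}. For wide grids we use an isoperimetric theorem of Ruzsa~\cite{ruzsa} and leave a gap of $13.4\%$.

The schedules that we use are of known types. The new results are the lower bounds, and the constants that follow from comparing the two.

\section{Numerical Relativity}

Models of gravitational wave sources often require long evolutions of a weakly perturbed rotating black hole. We recall the equation and extract the dependence graph of its solver.

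\subsection{Teukolsky Equation}

Perturbations of a Kerr black hole obey the Teukolsky equation~\cite{teuk}. After the azimuthal dependence is factored out, it can be written~\cite{klpa} as
\begin{equation}
\partial_t\bm u+\bm D\,\partial_{r^*}\bm u=\bm F .
\end{equation}
Here $\bm u(t,r^*,\theta)$ has four real components and $\bm D$ is diagonal. The term $\bm F$ is linear in $\bm u$, its first radial derivative and its first two angular derivatives.

\subsection{Teukolsky Code}

The code of Refs.~\cite{klpa,khanna} uses the two-step Lax-Wendroff scheme,
\begin{align}
\bm u^{n+1/2}_{i+1/2}&=\tfrac12(\bm u^n_{i+1}+\bm u^n_i)\nonumber\\
&\quad-\frac{\delta t}{2}\Big[\bm D\frac{\bm u^n_{i+1}-\bm u^n_i}{\delta r^*}-\bm F^n_{i+1/2}\Big],\\
\bm u^{n+1}_i&=\bm u^n_i\nonumber\\
&\quad-\delta t\Big[\bm D\frac{\bm u^{n+1/2}_{i+1/2}-\bm u^{n+1/2}_{i-1/2}}{\delta r^*}-\bm F^{n+1/2}_i\Big].
\end{align}
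As usual, $\bm F$ is evaluated from the two radial neighbors, with centered angular differences. Each half-step thus reads a $2\times3$ block of the preceding half-step.

We treat the following family of graphs. Fix an integer $R\ge1$. A {\it vertex} $(t,x,y)$ represents the solution at level $t\in\{0,\dots,H\}$, radial position $x$ with $x+Rt/2\in\mathbb Z$, and angular index $y\in\{1,\dots,M\}$. If $t\ge1$ and $0<x<N$, it is computed from its {\it parents}
\begin{equation}
(t-1,\;x-\tfrac R2+k,\;y'),\quad 0\le k\le R,\quad |y'-y|\le1,
\end{equation}
where $1\le y'\le M$. The inputs are level $0$ and the radial boundary values, that is, the parents with $x\notin(0,N)$. The outputs are level $H$. We take $N\ge2$ and write $V\approx NMH$ for the number of computed vertices, or {\it updates}.

The Teukolsky code has $R=1$, with one level per half-step. It also has {\it skip edges} from $(t-2,x,y)$ to $(t,x,y)$ for even $t$. Our lower bounds do not use these edges and our schedules allow for them. The case $R=2$ is the nine-point Jacobi stencil, or the three-point stencil when $M=1$.

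We use the null coordinates
\begin{equation}
\alpha=Rt/2+x,\qquad \beta=Rt/2-x .
\end{equation}
A {\it site} is an integer pair $(\alpha,\beta)$ with $\alpha+\beta$ divisible by $R$, and its $M$ vertices form a {\it column}. The parent sites of $(\alpha,\beta)$ are $(\alpha-k,\beta-R+k)$ for $0\le k\le R$.

\section{Cell Broadband Engine}

The CBE has eight Synergistic Processing Elements (SPEs). Each computes out of a $256$~KB local store, and exchanges data with main memory and with the other SPEs by DMA.

We model this by the red-blue pebble game~\cite{hk}. A red pebble marks a value in local memory, and at most $S$ are in use at once. A blue pebble marks a value in main memory. The inputs start blue and the outputs must end blue. There are four moves:
\begin{itemize}
\item a {\it load} puts a red pebble on a blue vertex;
\item a {\it store} puts a blue pebble on a red vertex;
\item a {\it compute} puts a new red pebble on a non-input vertex whose parents are all red;
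\item a {\it discard} removes a red pebble.
\end{itemize}
A vertex may be computed many times unless we say otherwise. We write $L$ and $W$ for the numbers of loads and stores.

The model covers every loop order, tiling and cache policy. It also covers $P$ SPEs of capacity $S_0$ that exchange data freely: listing their moves in time order gives an execution with $S=PS_0$.

Two things lie outside the model. One is a change of the arithmetic itself, as in Fourier methods~\cite{fft}. The other is traffic for the coefficients of the equation, which we regard as evaluated within each update. Streaming stored coefficient arrays would add to the cost of our schedules, but would leave the lower bounds valid.

\section{CBE Teukolsky Code Implementation}
\label{sec:impl}

\subsection{Band Sweep}

This schedule is time skewing~\cite{skew}. Let $h$ be the largest even integer with
\begin{equation}
(Rh+3)M\le S,
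\end{equation}
so that $h\ge S/(RM)-5$. We assume $h\ge2$. Divide the levels into bands $t_0<t\le t_0+h$. Within a band, take the diagonals $\alpha$ in increasing order. On each diagonal, load the column at level $t_0$, compute the columns at levels $t_0+1,\dots,t_0+h$ in turn, and store and discard the last one. Boundary columns are loaded when they are reached.

Between diagonals we keep the latest $R$ columns on each of the levels $t_0,\dots,t_0+h-1$. The column at level $t$ on diagonal $\alpha-R$ is no longer needed once level $t+2$ on diagonal $\alpha$ has been computed, skip edges included. Hence at most three extra columns are ever present, and the schedule fits. Its cost is
\begin{equation}
L,\,W\le\lceil H/h\rceil NM+O(RMH).
\label{band}
\end{equation}

If $R=M=1$ and there are no skip edges, each old value can be discarded one level earlier and $h$ need not be even. We may then take $h=S-2$.

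\subsection{Pipelining}

Following the idea of Ref.~\cite{pipe}, give $P$ consecutive bands to $P$ SPEs, with $h$ determined by the capacity $S_0$ of one SPE. In round $k$, SPE $p$ processes diagonal $k-p$ and passes its top column to SPE $p+1$. Only the first SPE reads the solution from main memory and only the last writes it. So Eq.~(\ref{band}) holds with $Ph$ in place of $h$.

Take $R=1$ and zero boundary values. Suppose that an update takes time $\tau_c$, that an SPE sends or receives a value in time $\tau_m$, and that different SPEs can do so concurrently. One pass takes at most $N+Ph/2+P$ rounds, each lasting at most $M(h\tau_c+2\tau_m)$. As $N,H\to\infty$, the speed-up over the serial arithmetic time $V\tau_c$ is therefore asymptotically at least
\begin{equation}
\frac{P}{1+2\tau_m/(h\tau_c)} .
\end{equation}
Every update runs on an SPE, so the ceiling of four in Ref.~\cite{khanna} does not arise.

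\subsection{Hexagonal Sweep}

When $M$ is large we also tile the $(t,y)$ plane, using the hexagons of Ref.~\cite{hex} with the following proportions. For even $a\ge2$, put $w_t=\min(a+t,\,3a-t)$ and
\begin{equation}
\mathcal H=\{(t,y):1\le t\le 2a,\ -w_t<y\le w_t\}.
\end{equation}
We have $w_t+w_{t+a}=3a$ for $1\le t\le a$. Thus $|\mathcal H|=6a^2$, and the translates of $\mathcal H$ by $(ia,3ja)$ with $i\equiv j\pmod 2$ tile the plane.

Outside itself, $\mathcal H$ needs $2a+4$ points on level $0$ and four points on each of the levels $1,\dots,a-1$. These $6a$ points also supply the skip edges, because $a$ is even. They all lie in hexagons with smaller $i$, so we process the hexagons in order of $i$.

Within a hexagon, sweep over $\alpha$ as before, keeping $R$ values for each point of $\mathcal H$ and of its $6a$ outside points. This takes $6Ra^2+O(Ra)$ red pebbles. Each diagonal costs $6a$ loads for $6a^2$ updates. We store only outputs and values that another hexagon will load. As $N,M,H\to\infty$, hexagons cut by the boundary contribute $o(V)$, and
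\begin{equation}
L,\,W\le(1+o(1))\frac Va,\qquad a=\sqrt{\frac{S}{6R}}-O(1).
\label{hexcost}
\end{equation}

\section{Performance Results}

We now bound the traffic of every possible execution from below, and compare it with these schedules.

\subsection{Loads on Narrow Grids}

{\bf Theorem 1.} {\it Every execution, with or without recomputation, satisfies $L\ge V/\lambda$, where}
\begin{equation}
\lambda=\begin{cases}
\dfrac{S-2}{M}+M-1,& R=1,\\[2mm]
\dfrac{S}{RM}+M+3,& R\ge2 .
\end{cases}
\end{equation}
{\it If radial boundary values can be created at no cost, then $L\ge(1-o(1))V/\lambda$ as $N,H\to\infty$.}

Together with Eq.~(\ref{band}), this shows that for $S\ge 10RM$ the minimum number of loads per update, as $N,H\to\infty$, is
\begin{equation}
\frac{RM}{S}\left(1+O\!\left(\frac{RM^2}{S}\right)\right).
\label{main}
\end{equation}
For $R=M=1$ without skip edges, the two bounds coincide for every $S\ge3$, and the limit is exactly $1/(S-2)$. The proof and the schedule also apply to the pyramid graph with $n$ inputs, whose minimum load count is therefore $(1+o(1))\,n^2/[2(S-2)]$.

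{\it Proof.} We charge each computed vertex to one load at random, and show that each load receives an expected charge of at most $\lambda$.

{\it Step 1: an angular walk.} Let $f:\mathbb Z\to\{1,\dots,M\}$ have period $2M$, with $f(j)=f(2M+1-j)=j$ for $1\le j\le M$. Given $y$, choose $\tilde y$ uniformly from the two residues modulo $2M$ with $f(\tilde y)=y$. Independently choose $\xi$ uniformly in $[-1,1)$. With $\ell_*=\min(\ell,M)$, put
\begin{equation}
\eta_\ell=f\big(\tilde y+\lfloor\ell_*\xi\rfloor\big),\qquad \ell\ge0 .
\end{equation}
Then $\eta_0=y$ and $|\eta_{\ell+1}-\eta_\ell|\le1$. The probabilities $K_\ell(y,y')=\Pr[\eta_\ell=y']$ satisfy
\begin{equation}
\sum_yK_\ell(y,y')=1,\qquad K_\ell(y,y')\le\frac1{\ell_*}\ \ (\ell\ge1).
\label{kernel}
\end{equation}
The identity holds because a uniform $y$ gives a uniform residue $\tilde y$, and hence a uniform $\eta_\ell$. The inequality holds because $\lfloor\ell_*\xi\rfloor$ is uniform on $2\ell_*$ distinct residues, of which at most two lead to $y'$.

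{\it Step 2: two backward paths.} From a computed vertex $z$, draw two independent paths, each moving from child to parent. Path A first subtracts $(k,R-k)$ from the site, with $k$ uniform in $\{1,\dots,R\}$. It subtracts $(R,0)$ at every later step. Path B is defined in the same way with $\alpha$ and $\beta$ exchanged. Along each path the angular index follows its own independent copy of the walk in Step~1. We do not count $z$ as part of either path.

For a vertex $v$, define two sets of sites:
\begin{align}
A(v)&=\{\sigma:\alpha_\sigma>\alpha_v,\ 0\le\beta_\sigma-\beta_v<R\},\\
B(v)&=\{\sigma:\beta_\sigma>\beta_v,\ 0\le\alpha_\sigma-\alpha_v<R\}.
\end{align}
Each has exactly $R$ sites on every level above $v$. If $\sigma\in A(v)$ lies $\ell$ levels above $v$, then path A from $(\sigma,y)$ passes through $v$ with probability $K_\ell(y,y_v)/R$. If $\sigma\notin A(v)$, it never does. The same holds for path B and $B(v)$.

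{\it Step 3: the charge.} Every computed vertex is an ancestor of an output, so it is computed at least once. Consider the first computation of $z$, and either of its paths. At that moment the first vertex of the path has a red pebble. If this pebble was placed by a compute, then the second vertex had a red pebble at the time, and so on. Inputs cannot be computed, so this trace ends at a load, which we call the {\it origin} of the path. From the origin until $z$ is computed, some vertex of the path is always red. Charge $z$ to the later of its two origins.

Now fix a load that receives a charge with positive probability, and let $v$ be the vertex loaded. Let $U$ be the set of red vertices just before the next compute move. Then $|U|\le S-1$, since that move needs a free pebble. Also $v\in U$, since the loaded pebble is used by a compute. If $z$ is charged to this load, both its origins have occurred by that moment and $z$ has not yet been computed. So one path of $z$ passes through $v$ and the other meets $U$. The set $U$ depends on the execution but not on the random paths.

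{\it Step 4: the expected charge.} Fix $\sigma\in A(v)$, lying $\ell$ levels above $v$, and put
\begin{equation}
n(\sigma)=\frac1R\,\#\{u\in U:\sigma\in B(u)\}.
\end{equation}
Let $q(y)$ be the probability that path B from $(\sigma,y)$ meets $U$. Then $q(y)\le1$. A union bound and the identity in Eq.~(\ref{kernel}) give $\sum_yq(y)\le n(\sigma)$. By independence, the expected number of vertices at $\sigma$ whose path A passes through $v$ and whose path B meets $U$ is
\begin{align}
\frac1R\sum_yK_\ell(y,y_v)\,q(y)
&\le\frac1R\min\Big(1,\frac{n(\sigma)}{\ell_*}\Big)\nonumber\\
&\le\frac1R\Big(\frac{n(\sigma)}{M}+1-\frac{\ell_*}{M}\Big).
\label{site}
\end{align}
The first line uses both parts of Eq.~(\ref{kernel}). The second follows by considering $n(\sigma)\ge\ell_*$ and $n(\sigma)<\ell_*$ separately.

Sum over $\sigma\in A(v)$, using $\sum_{\ell\ge1}(1-\ell_*/M)=(M-1)/2$, and add the same bound with A and B exchanged. The expected charge is at most
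\begin{equation}
M-1+\frac1{R^2M}\sum_{u\in U}\big(|A(v)\cap B(u)|+|B(v)\cap A(u)|\big).
\label{charge}
\end{equation}

{\it Step 5: a pebble serves only one direction.} The set $A(v)\cap B(u)$ lies in an $R\times R$ square of integer pairs, which contains exactly $R$ sites. It is empty unless
\begin{equation}
\alpha_v-\alpha_u\le R-2\quad\text{and}\quad\beta_u-\beta_v\le R-2 .
\end{equation}
The set $B(v)\cap A(u)$ obeys the same statements with $u$ and $v$ exchanged. So both can be nonempty only if $|\alpha_u-\alpha_v|\le R-2$ and $|\beta_u-\beta_v|\le R-2$.

For $R=1$ this never happens, and $u=v$ contributes nothing. The sum in Eq.~(\ref{charge}) is then at most $S-2$. For $R\ge2$ it happens at fewer than $4R$ sites, and the sum is at most $RS+4R^2M$. In both cases the expected charge is at most $\lambda$. The total charge is $V$, so $V\le\lambda L$.

{\it Step 6: free boundary values.} Cut the execution into segments of $X=\lceil\sqrt N\rceil$ loads, the last possibly shorter. Regard the red pebbles at the start of a segment as extra loads, so that a segment has at most $d=S+X$ loads. Let $z$ be first computed in this segment, at distance more than $R(d+1)$ from both radial boundaries.

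We claim that each trace from $z$ reaches a load of the segment within $2d+1$ steps, and hence before it reaches the boundary. Otherwise the vertices at steps $1,3,\dots,2d+1$ are all computed in the segment. They have distinct radial positions, and their levels have equal parity. From each, descend to level $0$ at fixed $y$, keeping $x$ fixed if $R$ is even and alternating between $x$ and $x+\frac12$ if $R$ is odd. These $d+1$ paths are disjoint and avoid the boundary. Tracing along each one gives a different load of the segment, which is impossible.

Steps 3--5 now show that a segment contains at most $\lambda d$ such $z$. Hence
\begin{equation}
V-O(RdMH)\le\lambda(S+X)(L/X+1),
\end{equation}
which gives the last assertion. \hfill$\square$

The proof extends to other couplings between the $M$ values at a site, such as wider angular stencils or separately stored field components. Suppose that value $y$ depends on value $y'$ at all parent sites whenever $y\to y'$ is an arc of a strongly connected directed graph with a loop at each node. Average the identity with permutation matrices of directed cycles covering all arcs. The result is a primitive doubly stochastic matrix $K$, and we use its Markov chain in Step~1. The largest entry $p_\ell$ of $K^\ell$ tends to $1/M$ exponentially. Equation~(\ref{site}) holds with $1/p_\ell$ in place of $\ell_*$, so $\lambda=S/(RM)+O(1)$ with a constant independent of $S$.

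\subsection{Stores on Narrow Grids}

{\bf Theorem 2.} {\it For $R=1$, every execution without recomputation satisfies}
\begin{equation}
W\ge\frac{V}{(S-1)/M+M}-2MH .
\end{equation}

With Theorem~1 and Eq.~(\ref{band}), the minimum total traffic $L+W$ per update without recomputation is therefore $(2M/S)(1+O(M^2/S))$.

{\it Proof.} Let $Z$ consist of the computed vertices that are stored, together with those that lack a child at one of their two child sites. Outputs are stored, so $|Z|\le W+2MH$.

From a computed vertex $z\notin Z$, draw two independent forward paths. Path A repeatedly adds $(1,0)$ to the site and path B adds $(0,1)$, with angular walks as before. Stop each path at its first vertex in $Z$. The two endpoints are at different sites. Charge $z$ to the endpoint $e$ that is computed first.

Let $U$ be the set of red vertices just after $e$ is computed. At this moment $z$ has been computed and the other endpoint has not. Let $u$ be the last computed vertex on the other path, where now $u=z$ is allowed. This vertex is never stored, cannot be recomputed, and has a child still to be computed. Hence $u\in U$.

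Suppose that $e$ ends path A. Then $z$ is at a site $\sigma=(\alpha_e-\ell,\beta_e)$ with $\ell\ge1$. Let $n(\sigma)$ count the $u\in U$ with $\alpha_u=\alpha_\sigma$ and $\beta_u\ge\beta_\sigma$. The identity in Eq.~(\ref{kernel}) also holds for $K_0$, so Eq.~(\ref{site}) bounds the expected charge from $\sigma$. The case of path B is symmetric.

A vertex $u$ is counted in the first case only if $\alpha_u<\alpha_e$, and in the second only if $\alpha_u\ge\alpha_e$ and $\beta_u<\beta_e$. So each $u\in U$ is counted at most once, and $e$ is not counted. The expected charge to $e$ is at most $(S-1)/M+M-1$. Adding one for $e$ itself and summing over $Z$ proves the theorem. \hfill$\square$

\subsection{Wide Grids}

{\bf Theorem 3.} {\it Fix $R$ and $\epsilon>0$, and let $S$ be sufficiently large. For all sufficiently large $N$, $M$ and $H$, the minimum number of loads without recomputation satisfies}
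\begin{equation}
\sqrt{\frac{14R}{3}}-\epsilon\ \le\ \frac{L_{\min}\sqrt S}{V}\ \le\ \sqrt{6R}+\epsilon .
\end{equation}
{\it The same bounds hold with half the minimum of $L+W$ in place of $L_{\min}$.}

The ratio of the two constants is $\sqrt{9/7}<1.134$. The proof counts values that leave a segment as well as those that enter it, an idea we take from Ref.~\cite{rsz2}. It also uses Ruzsa's theorem~\cite{ruzsa}, in the form given as Theorem~2 of Ref.~\cite{barber}: if a finite set $J\subset\mathbb Z^3$ contains $0$ and generates $\mathbb Z^3$, then finite sets $Y\subset\mathbb Z^3$ satisfy
\begin{equation}
|Y+J|-|Y|\ge(3-o(1))\,{\rm vol}({\rm conv}\,J)^{1/3}|Y|^{2/3}
\label{ruzsa}
\end{equation}
as $|Y|\to\infty$.

{\it Proof.} The upper bounds are Eq.~(\ref{hexcost}). For the lower bounds, use coordinates $(t,\alpha,y)$ and put
\begin{equation}
\Gamma=\{(1,k,j):0\le k\le R,\ |j|\le1\},
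\end{equation}
with $\Gamma_0=\Gamma\cup\{0\}$ and $J=\Gamma_0-\Gamma_0$. The set $J$ contains the unit vectors. The section of ${\rm conv}\,J$ at height $t\in[-1,1]$ is a rectangle with sides $R(2-|t|)$ and $2(2-|t|)$. Its volume is therefore $28R/3$.

Call a computed vertex $z$ {\it peripheral} if some point of $z\pm\Gamma$ is not a computed vertex. There are $o(V)$ of these. Give each load and store weight $1$, and give the computation of a peripheral vertex weight $\kappa=3R+4$. Cut the execution into segments of weight between $4S$ and $4S+\kappa$, the last possibly lighter.

For the set $E$ computed in one segment, put
\begin{equation}
I=(E-\Gamma)\setminus E,\qquad O=\{z\in E:z+\Gamma\not\subset E\}.
\end{equation}
A point of $I$ is red at the start, is loaded in the segment, or lies in $z-\Gamma$ for a peripheral $z\in E$. A non-peripheral point of $O$ has a child that is computed later. It cannot be recomputed, so it is red at the end or is stored in the segment. Since $\kappa=|\Gamma|+1$, it follows that
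\begin{equation}
|I|+|O|\le6S+\kappa .
\end{equation}

Let $Y=E\setminus O$. Then $Y+\Gamma_0\subset E$, so $Y+J\subset E\cup I$, and $|Y+J|-|Y|\le6S+\kappa$. By Eq.~(\ref{ruzsa}), as $S\to\infty$,
\begin{equation}
|E|\le|Y|+6S+\kappa\le(1+o(1))\frac{(2S)^{3/2}}{\sqrt{28R/3}} .
\end{equation}
The sets $E$ cover all $V$ updates, and every segment but the last has weight at least $4S$. Thus
\begin{equation}
L+W\ge\Big(2\sqrt{14R/3}-\epsilon\Big)\frac V{\sqrt S}
\end{equation}
for large $S$ and sufficiently large grids. Finally, delete repeated stores, and stores of non-outputs that are never loaded. This leaves $L$ unchanged and gives $W\le L+NM$, so the bound on $L$ follows. \hfill$\square$

\subsection{Comparison}
\label{sec:compare}

For the three-point stencil, $X$ values determine a triangle of about $X^2/4$ updates. A segment argument that counts only these inputs therefore yields $1/S$ loads per update. Theorem~1 gives the true value, $(2+o(1))/S$.

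The best rectangle with $X$ inputs contains only about $X^2/8$ updates. Restricting to rectangles, as in Ref.~\cite{soap}, thus happens to predict $2/S$, but does not prove it. For the nine-point stencil the same restriction predicts $4/\sqrt S$, whereas the hexagonal sweep needs only $\sqrt{12/S}\approx3.46/\sqrt S$ loads per update.

For total traffic without recomputation, Theorem~3 places the nine-point constant between $6.11$ and $6.93$. This compares with the lower bound $1/(4\sqrt2)$ of Ref.~\cite{elango} and the rectangular value $4$.

For the Teukolsky code, suppose that each of eight SPEs devotes $128$~KB to the solution, the size of the software cache in Ref.~\cite{khanna}. A vertex occupies $32$ bytes, so $S_0=4096$ and $S=32768$. Take $M=32$ as an illustration. Then $h=124$, and as $N,H\to\infty$ the pipeline makes one load per $992$ updates. Theorem~1 gives $\lambda<1055$, so the pipeline is within $6.4\%$ of every possible schedule. A code that finishes each half-step before starting the next must load at least $(N-1)M-S$ values per half-step, which tends to one load per update.

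\section{Conclusions}

We have determined the leading constant of the load traffic for the Lax-Wendroff Teukolsky solver, and for related stencils, whenever $RM^2\ll S$. The bound holds for every execution order and cache policy, even with recomputation, and a simple skewed sweep attains it. For the two-point stencil on a line the limiting cost is exact at every memory size. Without recomputation we also obtain the leading constant of the total traffic for $R=1$, and we determine the constant for wide grids to within $13.4\%$.

These results concern data movement, and we make no claim about measured run time. We have not determined the exact constant when $RM^2$ is comparable to $S$ or larger, nor the constant for loads plus stores when recomputation is allowed.

\begin{thebibliography}{99}
\bibitem{khanna} G. Khanna, {\it The CBE Hardware Accelerator for Numerical Relativity: A Simple Approach}, arXiv preprint (2009).
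\bibitem{opencl} G. Khanna and J. McKennon, Comput. Phys. Commun. {\bf 181}, 1605 (2010).
\bibitem{weno} S. Field, S. Gottlieb, Z. Grant, L. Isherwood and G. Khanna, Commun. Appl. Math. Comput. {\bf 5}, 97 (2023).
\bibitem{skew} D. Wonnacott, Int. J. Parallel Program. {\bf 30}, 181 (2002).
\bibitem{pipe} M. Wittmann, G. Hager, J. Treibig and G. Wellein, arXiv:1006.3148.
\bibitem{hex} T. Grosser, A. Cohen, J. Holewinski, P. Sadayappan and S. Verdoolaege, {\it Hybrid hexagonal/classical tiling for GPUs}, Proc. CGO (2014).
\bibitem{mwd} T. Malas {\it et al.}, arXiv:1410.3060.
\bibitem{hk} J.-W. Hong and H. T. Kung, Proc. 13th ACM STOC, 326 (1981).
\bibitem{rsz1} D. Ranjan, J. Savage and M. Zubair, {\it Upper and lower I/O bounds for pebbling $r$-pyramids}, in Combinatorial Algorithms (Springer, 2011).
\bibitem{rsz2} D. Ranjan, J. Savage and M. Zubair, {\it Strong I/O lower bounds for binomial and FFT computation graphs}, Proc. COCOON (2011).
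\bibitem{elango} V. Elango, F. Rastello, L.-N. Pouchet, J. Ramanujam and P. Sadayappan, arXiv:1404.4767.
\bibitem{iolb} A. Olivry, J. Langou, L.-N. Pouchet, P. Sadayappan and F. Rastello, arXiv:1911.06664.
\bibitem{hupp} P. Hupp and R. Jacob, arXiv:1205.0606.
\bibitem{soap} G. Kwasniewski {\it et al.}, arXiv:2105.07203.
\bibitem{cook} S. A. Cook, J. Comput. Syst. Sci. {\bf 9}, 308 (1974).
\bibitem{ruzsa} I. Z. Ruzsa, Studia Sci. Math. Hungar. {\bf 30}, 127 (1995).
\bibitem{teuk} S. A. Teukolsky, Astrophys. J. {\bf 185}, 635 (1973).
\bibitem{klpa} W. Krivan, P. Laguna, P. Papadopoulos and N. Andersson, Phys. Rev. D {\bf 56}, 3395 (1997).
\bibitem{fft} Z. Ahmad {\it et al.}, arXiv:2105.06676.
\bibitem{barber} B. Barber and J. Erde, Discrete Analysis 2018:7, arXiv:1707.04411.
\end{thebibliography}

\end{document}
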